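\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,bm,enumitem}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\U}{{\bf U}}
\newcommand{\V}{{\bf V}}
\newcommand{\W}{{\bf W}}
\newcommand{\X}{{\bf X}}
\newcommand{\Y}{{\bf Y}}
\newcommand{\ff}{{\bf f}}
\newcommand{\qq}{{\bf q}}
\newcommand{\nn}{{\bf n}}
\newcommand{\cc}{{\bf c}}
\newcommand{\xx}{{\bf x}}
\newcommand{\vv}{{\bf v}}
\newcommand{\rr}{{\bf r}}
\newcommand{\LL}{{\bf L}}
\newcommand{\bxi}{{\bm\xi}}
\newcommand{\EE}{{\mathscr E}}
\newcommand{\avg}[1]{\langle #1\rangle_K}

\title{\large\bf Nonlinearly Stable High-Order Discontinuous Galerkin Methods for Euler Equations with Gravitation: Positivity, Well-Balancedness, Energy and Entropy}
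\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wu and Xing constructed discontinuous Galerkin (DG) schemes of arbitrary degree for the Euler equations with gravitation that keep a given hydrostatic equilibrium at rest and keep the density and pressure positive. Neither property prevents a small perturbation of the equilibrium from growing. We construct explicit one-step DG schemes for the ideal gas, of any degree $k$ and on polytopal meshes, that have both properties under a CFL condition that does not involve the gravitational field. The schemes also conserve the total energy, obey the minimum entropy principle, and satisfy fully discrete cell entropy inequalities. We deduce that, whenever the equilibrium satisfies Schwarzschild's criterion, it is nonlinearly stable for the scheme, uniformly in the mesh, the degree and the number of steps: the available energy never exceeds $1+\kappa$ times its initial value, where $\kappa\ge0$ is prescribed. For smooth solutions in dimension $d$ and $k\ge1+d/2$, we prove that the complete limited scheme converges with order $k+\frac12$, with $\kappa\to0$ under mesh refinement and with an error proportional to the amplitude of the perturbation if the stratification is strictly stable.
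\end{abstract}

\section{Introduction}

We consider an ideal gas in a static potential $\phi(\xx)$ in $d\le3$ dimensions:
\begin{equation}\label{eq:euler}
\U_t+\nabla\cdot{\bf F}(\U)=\begin{pmatrix}0\\-\rho\nabla\phi\\-{\bf m}\cdot\nabla\phi\end{pmatrix},\qquad
\U=\begin{pmatrix}\rho\\{\bf m}\\E\end{pmatrix},\qquad
{\bf F}=\begin{pmatrix}{\bf m}\\{\bf m}\otimes{\bf u}+p{\bf I}\\(E+p){\bf u}\end{pmatrix}.
\end{equation}
Here ${\bf m}=\rho{\bf u}$, $E=\frac12\rho|{\bf u}|^2+\rho e$ and $p=(\gamma-1)\rho e$ with $\gamma>1$. The domain $\Omega$ is a bounded connected polytope whose sides are solid walls or are identified periodically. In terms of the total energy $E+\rho\phi$ the system reads $\V_t+\nabla\cdot\ff(\V)={\bf s}(\V)$, where
\begin{equation}\label{eq:V}
\V=\begin{pmatrix}\rho\\{\bf m}\\E+\rho\phi\end{pmatrix},\qquad
\ff=\begin{pmatrix}{\bf m}\\{\bf m}\otimes{\bf u}+p{\bf I}\\(E+\rho\phi+p){\bf u}\end{pmatrix},\qquad
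{\bf s}=\begin{pmatrix}0\\-\rho\nabla\phi\\0\end{pmatrix}.
\end{equation}
At a given point, $\U$ and $\V$ are linearly related and describe the same state. We suppress the dependence of $\ff$ and similar functions on $\xx$.

Flows in atmospheres and stars often remain close to a hydrostatic equilibrium, and a scheme is called well-balanced if it keeps that equilibrium exactly at rest. Wu and Xing \cite[Theorems 3.1, 3.3, 4.1 and 4.3]{WX} obtained DG schemes of arbitrary degree that are well-balanced for a known equilibrium and, with the limiter of \cite{ZS10}, preserve positivity. Their CFL condition contains a term of size $|\nabla\phi|/\sqrt e$, which is unbounded in cold gas, and it has to hold at every Runge--Kutta stage.

The same two properties have since been obtained for central DG and active flux methods \cite{JTW,ZK}. Liu, Guo, Jiang and Zhang \cite{LGJZ1,LGJZ2} added semi-discrete entropy stability and treated moving equilibria. Total energy conservation has been combined with semi-discrete entropy stability and with balance for isothermal or isentropic states in \cite{War,AKSR,ARKSR}, and with balance for self-gravitating flows in \cite{ZXE,PCQX}. For conservation laws without sources, fully discrete entropy inequalities have recently been enforced by limiters \cite{LGJS,Sun,LJZ}.

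Well-balancedness makes the equilibrium a fixed point of the scheme. For the computation of small perturbations over long times, this fixed point should also be \emph{stable}, provided that the stratification is physically stable. We know of no such theorem for an explicit high-order scheme. For the differential equations, stability follows from the conservation of total energy together with an entropy inequality adapted to the equilibrium. This is the available energy, or energy--Casimir, argument \cite{And,HMRW}. The usual positivity-preserving framework damages both ingredients. Scaling towards the cell average moves mass and so changes the potential energy, and a forward Euler step for the source in \eqref{eq:euler} lowers $e$ by $\frac12\Delta t^2|\nabla\phi|^2$.

The contributions of this paper are as follows.
\begin{enumerate}[leftmargin=*]
\item For every degree and every known hydrostatic equilibrium, we construct an explicit scheme with a finite stencil that is well-balanced and positivity-preserving. It conserves mass and total energy locally, preserves the minimum entropy principle, and satisfies fully discrete cell inequalities for any finite set of generalized entropies (Theorem \ref{thm:main}). The CFL condition involves neither $\phi$ nor the equilibrium, and it is evaluated at the beginning of the step only.
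\item If the equilibrium satisfies Schwarzschild's criterion, the neutral case included, then it is nonlinearly stable for the scheme (Theorem \ref{thm:stab}). The bound on the available energy requires neither smallness nor smoothness of the data.
\item The numerical entropy of a cell includes a small nonnegative \emph{reserve}, which is carried from step to step and absorbs truncation errors. This allows us to prove an $O(h^{k+1/2})$ error estimate for the complete scheme, including the limiter and the walls (Theorem \ref{thm:conv}). The reserve may be set to zero in items 1 and 2.
\end{enumerate}

Several tools are borrowed. We discretize the deviation from the equilibrium, as in \cite{BCK}. Our Riemann solver is of HLLC type, and its entropy analysis follows \cite{Bou}. Gravity enters it as a pressure jump at the contact, as in \cite{CCGRS,DZBK}. The limiter combines convex limiting \cite{GNPT,Paz} with flux limiting \cite{HAS}. The reserve resembles the energy accounting used in passivity control \cite{HR}. The error analysis builds on \cite{ZS06,SS,XZSW}.

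Section \ref{sec:aux} treats the available energy and the Riemann solver. Section \ref{sec:scheme} constructs the schemes, Section \ref{sec:stab} proves stability and convergence, and Section \ref{sec:concl} concludes. A lemma on the time discretization is proved in Appendix \ref{app}.

\section{Auxiliary results}\label{sec:aux}

\subsection{Stable hydrostatic solutions}

Let $\phi\in C^1(\overline\Omega)$. We fix a hydrostatic equilibrium $\V^e\in C^1(\overline\Omega)$, that is,
\[
\rho^e>0,\qquad p^e>0,\qquad {\bf u}^e={\bf 0},\qquad\nabla p^e=-\rho^e\nabla\phi .
\]
Put
\[
z=p^{1/\gamma},\qquad\theta=\frac z\rho,\qquad\Phi(z)=\frac{z^\gamma}{\gamma-1}=\rho e,\qquad\Pi=\Phi'(z).
\]
The potential temperature $\theta$ is an increasing function of the specific entropy. Since $\nabla p=z\nabla\Pi$, the hydrostatic relation becomes
\begin{equation}\label{eq:hydro}
\theta^e\nabla\Pi^e=-\nabla\phi .
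\end{equation}

We call the equilibrium \emph{stable} if $\theta^e=\Theta(\phi)$, with $\Theta$ continuous and nondecreasing on the interval $\mathcal I=\phi(\overline\Omega)$. This is Schwarzschild's criterion \cite[\S4]{LaLi}. We call it \emph{strictly stable} if, moreover, $\Theta$ is smooth and $\Theta'>0$. Isothermal equilibria are strictly stable. Polytropes $p^e=K_0(\rho^e)^{\gamma_0}$ are strictly stable for $0<\gamma_0<\gamma$ and stable for $\gamma_0=\gamma$. Stability is not assumed in Section \ref{sec:scheme}.

\subsection{Admissible states and available energy}

Fix $\theta_0>0$ and define
\[
G=\{\U:\rho>0,\ p>0\},\qquad G_0=\{\U\in G:\theta\ge\theta_0\}.
\]
We write $\V\in G_0$ if the corresponding $\U$ lies in $G_0$. The invariance of $G_0$ is the minimum entropy principle \cite{Tad}. Throughout, $g$ denotes a convex nonincreasing function on $(0,\infty)$. The functions $\rho g(\theta)$ are Harten's generalized entropies \cite{Har}, and $g=-\ln\theta$ gives the physical one.

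\begin{lemma}\label{lem:convex}
The set $G_0$ is convex. The function $\rho g(\theta)$ is convex on $G$ and nonincreasing in $E$.
\end{lemma}

\begin{proof}
The pressure is concave in $\U$ and increasing in $E$, and hence so is $z$. Now $G_0=\{\U\in G:z\ge\theta_0\rho\}$, and $\rho g(z/\rho)$ is convex in $(\rho,z)$ and nonincreasing in $z$.
\end{proof}

It is convenient to add the total energy to each entropy. We set
\begin{equation}\label{eq:eta}
\eta_g=E+\rho\phi+\rho g(\theta)+p^e(\xx),\qquad\qq_g=(\eta_g+p-p^e)\,{\bf u}.
\end{equation}
Then $\eta_g$ is convex in $\V$, and smooth solutions satisfy $(\eta_g)_t+\nabla\cdot\qq_g=0$.

\begin{lemma}[Available energy]\label{lem:avail}
If $\V^e$ is stable, there is a convex nonincreasing function $g^e$ such that $\eta^e:=\eta_{g^e}$ is nonnegative on $G$ and vanishes only at $\V^e(\xx)$. There are $r_0>0$ and numbers $c(r)>0$, independent of $\xx$, such that
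\begin{equation}\label{eq:coer1}
\eta^e(\V)\ge c(r)|\V-\V^e|\qquad\text{if }|\V-\V^e|\ge r,\quad0<r\le r_0 .
\end{equation}
If $\V^e$ is strictly stable, then $g^e$ can be chosen smooth, and
\begin{equation}\label{eq:coer2}
\begin{aligned}
\eta^e(\V)&\ge c\min\{|\V-\V^e|^2,|\V-\V^e|\}&&\text{on }G,\\
\eta^e(\V)&\le C|\V-\V^e|^2&&\text{if }|\V-\V^e|\le r_0 .
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Since $p^e=\Pi^ez^e-\Phi(z^e)$ and $z=\rho\theta$,
\begin{equation}\label{eq:split}
\eta_g=\frac{|{\bf m}|^2}{2\rho}+\big[\Phi(z)-\Phi(z^e)-\Phi'(z^e)(z-z^e)\big]+\rho\big[g(\theta)+\Pi^e\theta+\phi\big].
\end{equation}
The first two terms are nonnegative, and they vanish only if ${\bf m}={\bf 0}$ and $z=z^e$. By \eqref{eq:hydro} and the connectedness of $\Omega$, we have $\Pi^e=P(\phi)$, where $P>0$ and $P'=-1/\Theta$ on $\mathcal I$. Define
\[
g_0(\theta)=\max_{y\in\mathcal I}\{-y-P(y)\theta\},\qquad
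g^e(\theta)=g_0(\theta)+(\min P)\,{\rm dist}(\theta,\Theta(\mathcal I)).
\]
Both functions are convex, nonincreasing and Lipschitz on $\mathbb R$. The derivative in $y$ of the expression in braces is $\theta/\Theta(y)-1$, which is nonincreasing in $y$. For $\theta\in\Theta(\mathcal I)$ the maximum is therefore attained exactly where $\Theta(y)=\theta$. Hence, for $g=g^e$, the last bracket in \eqref{eq:split} is nonnegative and vanishes only at $\theta=\theta^e(\xx)$.

Choose $r_0$ so that all the balls $|\V-\V^e(\xx)|\le r_0$ lie in $G$. Let $r\,c(r)$ be the minimum of $\eta^e$ over $\xx\in\overline\Omega$ and $|\V-\V^e(\xx)|=r$. It is positive by compactness, and convexity gives \eqref{eq:coer1}.

In the strictly stable case $g_0$ is smooth on $\Theta(\mathcal I)$, with $g_0'(\Theta)=-P$ and $g_0''(\Theta)=1/(\Theta\Theta')>0$. We then take for $g^e$ a smooth extension of $g_0|_{\Theta(\mathcal I)}$ with positive second derivative and negative first derivative. The last bracket in \eqref{eq:split} is strictly convex in $\theta$ and has a double zero at $\theta^e$. In the coordinates $({\bf m},z,\theta)$, the Hessian of $\eta^e$ at $\V^e$ is diagonal and positive definite. Together with \eqref{eq:coer1}, this gives \eqref{eq:coer2}.
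\end{proof}

\subsection{An HLLC solver across a jump of the potential}

Let $\nn$ be a unit vector. Consider two states $\U_L,\U_R\in G$ located at potentials $\phi_L,\phi_R$, and put $\delta=\phi_R-\phi_L$. For $i=L,R$ write $u_i={\bf u}_i\cdot\nn$ and $c_i=\sqrt{\gamma p_i/\rho_i}$. Fix a number $\Lambda>1$, let $\Gamma=(\gamma+1)/2$ and $\Gamma'=\max\{1,\Gamma-1\}$, and define
\begin{equation}\label{eq:alpha}
\alpha=\Lambda\alpha_0,\qquad\alpha_0=\max_{i=L,R}(\Gamma'|u_i|+c_i)+\Gamma J,\qquad
J=(u_L-u_R)^++\frac{|p_L-p_R|}{\rho_Lc_L+\rho_Rc_R}.
\end{equation}
Here $x^+=\max\{x,0\}$, and below $x^-=\min\{x,0\}$. The last fraction is at most $\max_ic_i/\gamma$. The speed $\alpha$ does not depend on $\delta$.

\begin{lemma}\label{lem:hllc}
If $\U_L,\U_R\in G_0$, there are states $\overline\V_L,\overline\V_R\in G_0$, located at $\phi_L,\phi_R$, and a number $0\le\rho^\star\le2\max_i\rho_i$ such that, for every $g$,
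\begin{align}
\alpha\sum_{i=L,R}(\overline\V_i-\V_i)+\big(\ff(\V_R)-\ff(\V_L)\big)\cdot\nn&=-(0,\rho^\star\delta\,\nn,0)^\top,\label{eq:hllc1}\\
\alpha\sum_{i=L,R}\big(\eta_g(\overline\V_i)-\eta_g(\V_i)\big)+\big(\qq_g(\V_R)-\qq_g(\V_L)\big)\cdot\nn&\le0 .\label{eq:hllc2}
\end{align}
If $\U_L,\U_R$ range over a compact set and $\omega=|\U_R-\U_L|+|\delta|$ is small, then $\overline\U_i=\U_i+O(\omega)$ and $\rho^\star=\rho_L+O(\omega)$.
\end{lemma}

\begin{proof}
\emph{Step 1: the contact speed.} Put $\sigma_L=\alpha+u_L$, $\sigma_R=\alpha-u_R$, $\mu_i=\rho_i\sigma_i\ge\rho_ic_i$ and $\mu=\mu_L+\mu_R$. For $S\in\mathbb R$ let $\zeta_L=u_L-S$ and $\zeta_R=S-u_R$, and consider the interval
\[
I=\{S:\ c_i+\Gamma\zeta_i\le\sigma_i\text{ for }i=L,R\}.
\]
It contains $0$, because $\alpha\ge c_i+(\Gamma-1)|u_i|$. At the usual HLLC speed
\[
S_0=(\mu_Lu_L+\mu_Ru_R+p_L-p_R)/\mu
\]
we have $\zeta_L,\zeta_R\le J$. Hence $I$ also contains every $S$ with $|S-S_0|\le(\alpha-\alpha_0)/\Gamma$. Define
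\[
\Psi(S)=\mu(S_0-S)-\delta\,\tilde\rho(S),\qquad
\tilde\rho(S)=\begin{cases}\mu_L/(\alpha+S),&S>0,\\ \mu_R/(\alpha-S),&S<0.\end{cases}
\]
If $\Psi(0+)>0$, let $S'$ be the smallest positive zero of $\Psi$. Otherwise, if $\Psi(0-)<0$, let $S'$ be its largest negative zero. These zeros exist and solve quadratic equations. In the remaining case let $S'=0$. In all cases
\[
\mu(S_0-S')=\rho'\delta,
\]
where $\rho'=\tilde\rho(S')$ if $S'\ne0$, and $\rho'$ lies between $\mu_L/\alpha$ and $\mu_R/\alpha$ if $S'=0$. In particular $0<\rho'\le2\max_i\rho_i$ and $|S'-S_0|\le|\delta|/\alpha$.

Let $S$ be the point of $I$ nearest to $S'$. It lies between $S_0$ and $S'$, and also between $0$ and $S'$. Therefore
\begin{equation}\label{eq:S}
\mu(S_0-S)=\rho^\star\delta\quad\text{with }0\le\rho^\star\le\rho',\qquad\mathcal Q:=S\Psi(S)\ge0 .
\end{equation}
We take $\rho^\star=\rho'$ if $S=S'$, and $\mathcal Q=0$ if $S=0$.

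\emph{Step 2: the intermediate states.} Let $x_i=\zeta_i/\sigma_i$. Since $S\in I$, we have $x_i<1/\Gamma<1$, and so $|S|<\alpha$. Let $\U_i^*$ have normal velocity $S$, the tangential velocity of $\U_i$, and
\[
\rho_i^*=\frac{\rho_i}{1-x_i},\qquad e_i^*=e_i+\frac{p_i}{\rho_i}x_i+\frac{\zeta_i^2}2 .
\]
With $\pi_i=p_i+\mu_i\zeta_i$, substitution gives
\begin{equation}\label{eq:RH}
\begin{aligned}
(\alpha+S)\U_L^*&=\alpha\U_L+{\bf F}(\U_L)\cdot\nn-\pi_L(0,\nn,S)^\top,\\
(\alpha-S)\U_R^*&=\alpha\U_R-{\bf F}(\U_R)\cdot\nn+\pi_R(0,\nn,S)^\top,
\end{aligned}
\qquad\pi_L-\pi_R=\mu(S_0-S).
\end{equation}
We claim that $\theta_i^*\ge\theta_i$, and drop the index. By Taylor's formula, the state with density $\rho^*$ and potential temperature $\theta$ has specific internal energy
\[
e(1-x)^{1-\gamma}=e+\frac p\rho x+\frac{c^2x^2}{2(1-x')^{2\Gamma}}
\]
for some $x'$ between $0$ and $x$. Bernoulli's inequality gives $(1-x')^\Gamma\ge1-\Gamma x^+\ge c/\sigma$. The last term is thus at most $\zeta^2/2$, and the whole expression is at most $e^*$. This proves the claim, and $\U_i^*\in G_0$.

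\emph{Step 3: averaging.} Average the solution on each side of the origin and add the heat $\mathcal Q$:
\[
\alpha\overline\U_L=(\alpha+S^-)\U_L^*-S^-\U_R^*,\qquad
\alpha\overline\U_R=S^+\U_L^*+(\alpha-S^+)\U_R^*+(0,{\bf 0},\mathcal Q)^\top .
\]
Both states lie in $G_0$ by Lemma \ref{lem:convex}. Let $j=S^+\rho_L^*+S^-\rho_R^*$, which equals $S\tilde\rho(S)$ if $S\neq0$. By \eqref{eq:S} and \eqref{eq:RH},
\[
\alpha\sum_i(\overline\U_i-\U_i)+\big({\bf F}(\U_R)-{\bf F}(\U_L)\big)\cdot\nn=-(0,\rho^\star\delta\,\nn,\ j\delta)^\top .
\]
Moreover $\alpha(\overline\rho_L-\rho_L)=\rho_Lu_L-j$ and $\alpha(\overline\rho_R-\rho_R)=j-\rho_Ru_R$, so that
\[
\alpha\sum_i(\overline\rho_i-\rho_i)\phi_i+\rho_Ru_R\phi_R-\rho_Lu_L\phi_L=j\delta .
\]
Adding this identity to the energy component gives \eqref{eq:hllc1}. By Lemma \ref{lem:convex} and Step 2,
\[
\alpha\sum_i\overline\rho_ig(\overline\theta_i)\le(\alpha+S)\rho_L^*g(\theta_L^*)+(\alpha-S)\rho_R^*g(\theta_R^*)\le\mu_Lg(\theta_L)+\mu_Rg(\theta_R).
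\]
Adding the energy component of \eqref{eq:hllc1} gives \eqref{eq:hllc2}.

Finally, for small $\omega$ we have $S'\in I$. Then $\mathcal Q=0$, $\zeta_i=O(\omega)$, and $\rho^\star$ lies between $\rho_L^*$ and $\rho_R^*$. The last assertion follows.
\end{proof}

\section{Structure-preserving DG methods}\label{sec:scheme}

\subsection{Well-balanced DG discretization}

Consider a conforming mesh of convex polytopes $K$. Each cell has a quadrature rule $Q_K$ of degree $2k$. Each face $\EE$ has a rule of degree $2k+1$ with interior nodes and positive weights. Let $\mathbb S_K=\{\xx_i\}\subset\overline K$ be a finite set that contains the nodes of these rules and on which no nonzero polynomial in $\mathbb P^k$ vanishes identically. We equip it with weights $w_i>0$ such that
\[
\avg v:=\frac1{|K|}\sum_iw_iv(\xx_i)
\]
is the mean of $v$ over $K$ for all $v\in\mathbb P^k$. Such weights exist: start from a positive rule of degree $2k$, add the other nodes with small weights, and correct the original weights.

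If $\xx_i$ is a node of a face rule, $b_i$ denotes its weight in that rule and $\nn_i$ the outer normal. For the other nodes $b_i=0$.

The unknowns are the values $\V_i$ at the nodes of each cell. At a face node, $\V_i^+$ is the value in the neighboring cell. On a wall $\V_i^+=M\V_i$, where the matrix $M$ reverses the normal momentum. Given $\V^n$, let $\alpha_i$ be the speed \eqref{eq:alpha} for $\V_i^n$, $\V_i^{n,+}$ and $\nn_i$. It is the same on both sides of a face, and it is frozen during the step. We use the Lax--Friedrichs fluxes
\begin{align*}
\hat\ff_i(\V)&=\tfrac12\big(\ff(\V_i)+\ff(\V_i^+)\big)\cdot\nn_i-\tfrac12\alpha_i(\V_i^+-\V_i),\\
\hat q_{g,i}(\V)&=\tfrac12\big(\qq_g(\V_i)+\qq_g(\V_i^+)\big)\cdot\nn_i-\tfrac12\alpha_i\big(\eta_g(\V_i^+)-\eta_g(\V_i)\big).
\end{align*}
On a wall, $\hat q_{g,i}=0$ and $M\hat\ff_i=-\hat\ff_i$, so the fluxes of mass and total energy vanish.

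The DG operator $\LL(\V)$ is the piecewise polynomial of degree $k$ such that, for all $v\in\mathbb P^k$,
\begin{equation}\label{eq:DG}
\begin{aligned}
\int_K\LL(\V)v\,{\rm d}\xx={}&Q_K\big[(\ff(\V)-\ff(\V^e))\cdot\nabla v+({\bf s}(\V)-{\bf s}(\V^e))v\big]\\
&-\sum_ib_i\big(\hat\ff_i(\V)-\ff(\V_i^e)\cdot\nn_i\big)v(\xx_i).
\end{aligned}
\end{equation}
Clearly $\LL(\V^e)={\bf 0}$.

In time we use the Taylor method of order $\nu\ge1$. Let $\X(\tau)$ solve $\X'=\LL(\X)$ at the nodes, with $\X(0)=\V^n$, and write
\[
\{\psi\}=\sum_{l=0}^{\nu-1}\frac{\Delta t^l}{(l+1)!}\psi^{(l)}(0)
\]
for a function $\psi(\tau)$. The high-order candidate is
\begin{equation}\label{eq:VH}
\V^H=\V^e+{\bf P}_w(\V^n-\V^e)+\Delta t\,\{\LL(\X)\},
\end{equation}
where ${\bf P}_w$ is the least squares projection onto $\mathbb P^k$ with weights $w_i$. Since $\LL$ is a rational function of the nodal values, $\V^H$ is computed from $\V^n$ by a finite recursion. The projection preserves $\avg\cdot$. Taking $v=1$ in \eqref{eq:DG} therefore gives
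\begin{equation}\label{eq:balH}
\avg{\V^H}=\avg{\V^n}-\frac{\Delta t}{|K|}\sum_ib_i\hat\ff_i^H+\Delta t\,(0,{\bf S}_K^H,0)^\top,
\end{equation}
where $\hat\ff_i^H=\{\hat\ff_i(\X)\}$ and $|K|{\bf S}_K^H=\sum_ib_ip_i^e\nn_i-Q_K[(\{\rho\}-\rho^e)\nabla\phi]$.

\subsection{A low-order update}

In each cell choose vectors $\cc_{ij}$ with
\begin{equation}\label{eq:c}
\cc_{ij}=-\cc_{ji},\qquad\sum_j\cc_{ij}=-b_i\nn_i .
\end{equation}
One choice is $\cc_{ij}=(w_ib_j\nn_j-w_jb_i\nn_i)/|K|$, since $\sum_ib_i\nn_i={\bf 0}$. For any nodal function $\psi$, \eqref{eq:c} gives
\begin{equation}\label{eq:div}
\sum_{i<j}(\psi_j-\psi_i)\cc_{ij}=\sum_ib_i\psi_i\nn_i .
\end{equation}

For each pair $i<j$ with $\cc_{ij}\ne{\bf 0}$, apply Lemma \ref{lem:hllc} to $\V_i^n$, $\V_j^n$ and $\nn=\cc_{ij}/|\cc_{ij}|$. Denote the output by $\alpha_{ij}=\alpha_{ji}$, $\overline\V_{ij}$, $\overline\V_{ji}$ and $\rho_{ij}^\star$. For each face node, apply the lemma to $\V_i^n$, $\V_i^{n,+}$ and $\nn_i$, with $\delta=0$, and let $\overline\V_i$ be the mean of the two resulting states. Define
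\begin{equation}\label{eq:W}
\W_i=\V_i^n+\frac{\Delta t}{w_i}\Big(b_i\alpha_i(\overline\V_i-\V_i^n)+\sum_j|\cc_{ij}|\alpha_{ij}(\overline\V_{ij}-\V_i^n)\Big).
\end{equation}
From now on, fluxes written without an argument are evaluated at $\V^n$.

\begin{theorem}\label{thm:low}
Assume that $\V_i^n\in G_0$ at all nodes and that
\begin{equation}\label{eq:CFL}
\Delta t\Big(b_i\alpha_i+\sum_j|\cc_{ij}|\alpha_{ij}\Big)\le w_i\qquad\text{at all nodes.}
\end{equation}
Then $\W_i\in G_0$ and, for every $g$,
\begin{align}
\avg\W&=\avg{\V^n}-\frac{\Delta t}{|K|}\sum_ib_i\hat\ff_i+\Delta t\,(0,{\bf S}_K^W,0)^\top,\label{eq:balW}\\
\avg{\eta_g(\W)}&\le\avg{\eta_g(\V^n)}-\frac{\Delta t}{|K|}\sum_ib_i\hat q_{g,i},\label{eq:entW}
\end{align}
where $|K|{\bf S}_K^W=-\sum_{i<j}\rho_{ij}^\star(\phi_j-\phi_i)\cc_{ij}$.
\end{theorem}

\begin{proof}
By \eqref{eq:CFL}, $\W_i$ is a convex combination of the states $\V_i^n$, $\overline\V_i$ and $\overline\V_{ij}$, all of which are located at $\xx_i$ and belong to $G_0$. At a face node, Lemma \ref{lem:hllc} and the convexity of $\eta_g$ give
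\[
\alpha_i(\overline\V_i-\V_i^n)=\ff(\V_i^n)\cdot\nn_i-\hat\ff_i,\qquad
\alpha_i\big(\eta_g(\overline\V_i)-\eta_g(\V_i^n)\big)\le\qq_g(\V_i^n)\cdot\nn_i-\hat q_{g,i}.
\]
By \eqref{eq:hllc1} and \eqref{eq:div},
\[
\sum_{i,j}|\cc_{ij}|\alpha_{ij}(\overline\V_{ij}-\V_i^n)=-\sum_ib_i\ff(\V_i^n)\cdot\nn_i+|K|(0,{\bf S}_K^W,0)^\top .
\]
Multiplying \eqref{eq:W} by $w_i$ and summing proves \eqref{eq:balW}. For \eqref{eq:entW}, apply Jensen's inequality to \eqref{eq:W} and sum in the same way, using \eqref{eq:hllc2}.
\end{proof}

The force ${\bf S}_K^W$ is consistent. For smooth data on regular meshes, \eqref{eq:div} and the last assertion of Lemma \ref{lem:hllc} give ${\bf S}_K^W=-\rho\nabla\phi+O(h)$.

\subsection{The limited high-order scheme}

Let $\V^0$ be any initial nodal data in $G$, and choose $\theta_0$ so that they lie in $G_0$. Fix a finite set $\mathscr G$ of functions $g$, and numbers $\epsilon_g\ge0$. Each cell carries reserves $R_{K,g}^n\in[0,2\epsilon_g]$, with $R_{K,g}^0=\epsilon_g$. Its entropy budgets are
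\[
B_{K,g}=\avg{\eta_g(\V^n)}+R_{K,g}^n-\frac{\Delta t}{|K|}\sum_ib_i\hat q_{g,i}.
\]
Let $\mathcal C_K$ be the set of nodal functions $\V$ on $K$ such that, for all $i$ and all $g\in\mathscr G$,
\[
\V_i\in G_0,\qquad\rho(\V_i)\ge\tfrac12\min\{\rho(\V_i^n),\rho(\W_i)\},\qquad\avg{\eta_g(\V)}\le B_{K,g}.
\]
This set is closed and convex, and it contains $\W$ by Theorem \ref{thm:low}. The time step is completed as follows.

\begin{enumerate}[label=(\alph*),leftmargin=*]
\item Let $N_K$ be the number of faces of $K$. For each face define the constant vector
\[
{\bf D}_{K,\EE}=-\frac{\Delta t}{|K|}\sum_{\xx_i\in\EE}b_i(\hat\ff_i^H-\hat\ff_i).
\]
Let $\ell_\EE$ be the largest $\ell\in[0,1]$ such that $\W+\ell N_K{\bf D}_{K,\EE}\in\mathcal C_K$ for each cell $K$ adjacent to $\EE$. Put
\[
\widetilde\W=\W+\sum_{\EE\subset\partial K}\ell_\EE{\bf D}_{K,\EE},\qquad
\widetilde\V=\V^H-\sum_{\EE\subset\partial K}(1-\ell_\EE){\bf D}_{K,\EE}.
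\]
\item Set $\V^{n+1}=\widetilde\W+\ell_K(\widetilde\V-\widetilde\W)$ on $K$, with the largest $\ell_K\in[0,1]$ for which this function belongs to $\mathcal C_K$.
\item Set $R_{K,g}^{n+1}=\min\{2\epsilon_g,\ B_{K,g}-\avg{\eta_g(\V^{n+1})}\}$.
\end{enumerate}

Each coefficient is found by a local scalar search. Smaller values may be used without affecting any result below, provided that $1$ is chosen whenever it is feasible.

\begin{theorem}\label{thm:main}
Let $\V^e$ be any hydrostatic equilibrium and let $k\ge0$. Assume that $\V_i^n\in G_0$ at all nodes, that $0\le R_{K,g}^n\le2\epsilon_g$, and that \eqref{eq:CFL} holds. Then the step is well defined and has the following properties.
\begin{enumerate}[label={\rm(\roman*)},leftmargin=*]
\item {\rm Positivity and minimum entropy principle:} $\V_i^{n+1}\in G_0$ at all nodes.
\item {\rm Well-balancedness:} if $\V^n=\V^e$ at all nodes, then $\V^{n+1}=\V^e$.
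\item {\rm Conservation:} with the single-valued fluxes $\tilde\ff_i=\hat\ff_i+\ell_\EE(\hat\ff_i^H-\hat\ff_i)$ for $\xx_i\in\EE$,
\[
\avg{\V^{n+1}}=\avg{\V^n}-\frac{\Delta t}{|K|}\sum_ib_i\tilde\ff_i+\Delta t\,\big(0,(1-\ell_K){\bf S}_K^W+\ell_K{\bf S}_K^H,0\big)^\top .
\]
In particular, mass and total energy are conserved locally and globally.
\item {\rm Entropy inequalities:} for every $g\in\mathscr G$, we have $0\le R_{K,g}^{n+1}\le2\epsilon_g$ and
\begin{equation}\label{eq:ent}
\avg{\eta_g(\V^{n+1})}+R_{K,g}^{n+1}\le\avg{\eta_g(\V^n)}+R_{K,g}^n-\frac{\Delta t}{|K|}\sum_ib_i\hat q_{g,i}.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
The value $\ell=0$ is feasible in (a). The function $\widetilde\W$ is the arithmetic mean of the $N_K$ functions $\W+\ell_\EE N_K{\bf D}_{K,\EE}$, so it lies in $\mathcal C_K$. Hence $\ell_K=0$ is feasible in (b), and $\V^{n+1}\in\mathcal C_K$. This proves (i) and, with (c), also (iv).

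By \eqref{eq:balW} and \eqref{eq:balH}, the means of $\widetilde\W$ and $\widetilde\V$ satisfy balance laws with the same fluxes $\tilde\ff_i$, and with forces ${\bf S}_K^W$ and ${\bf S}_K^H$ respectively. Their convex combination is (iii).

If $\V^n=\V^e$, then $\X\equiv\V^e$. Thus ${\bf D}_{K,\EE}={\bf 0}$ and $\widetilde\V=\V^H=\V^e$. Also $\hat q_{g,i}=0$, so $\V^e\in\mathcal C_K$ and $\ell_K=1$. This proves (ii).
\end{proof}

\begin{remark}[Cartesian meshes]
On a box one can take $\cc_{ij}=-b_i\nn_i$ if $\xx_j$ is the face node opposite to $\xx_i$, and $\cc_{ij}={\bf 0}$ otherwise. If $\phi$ depends only on $x_d$, both forces are then vertical, and the horizontal momentum is locally conserved as well. In one dimension, take $1-\vartheta$ times the Gauss--Lobatto rule of \cite{WX}, with end weight $\widehat\omega_1$, plus $\vartheta$ times the Gauss rule, for any $\vartheta\in(0,1)$. Then \eqref{eq:CFL} follows from
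\[
2\Delta t\max\alpha\le(1-\vartheta)\widehat\omega_1h .
\]
This has the form of the flux part of the condition in \cite[Theorem 3.3]{WX}, with the somewhat larger speed \eqref{eq:alpha}. The source part of that condition is absent.
\end{remark}

\section{Nonlinear stability and convergence}\label{sec:stab}

\subsection{Stability of the equilibrium}

For a stable equilibrium, the discrete available energy is $\mathcal H^n=\sum_{K,i}w_i\,\eta^e(\V_i^n)$.

\begin{theorem}\label{thm:stab}
Let $\V^e$ be stable and $\kappa\ge0$. Suppose that $g^e\in\mathscr G$, that $\epsilon_{g^e}=\kappa\mathcal H^0/|\Omega|$, and that every step satisfies \eqref{eq:CFL}. Then, for arbitrary initial data in $G_0$ and all $n$,
\begin{equation}\label{eq:Lyap}
\mathcal H^n\le(1+\kappa)\mathcal H^0,
\end{equation}
and consequently, for $0<r\le r_0$,
\begin{equation}\label{eq:L1}
\sum_{K,i}w_i|\V_i^n-\V_i^e|\le r|\Omega|+\frac{1+\kappa}{c(r)}\mathcal H^0 .
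\end{equation}
If $\V^e$ is strictly stable and $|\V_i^0-\V_i^e|\le r_0$ at all nodes, then
\begin{equation}\label{eq:L2}
\sum_{K,i}w_i\min\{|\V_i^n-\V_i^e|^2,|\V_i^n-\V_i^e|\}\le C(1+\kappa)\sum_{K,i}w_i|\V_i^0-\V_i^e|^2 .
\end{equation}
The constants do not depend on $n$, $k$, $\nu$ or the mesh.
\end{theorem}

\begin{proof}
Multiply \eqref{eq:ent} by $|K|$ and sum over the cells and the steps. The fluxes cancel on interior faces and vanish on walls. The reserves are nonnegative, and their initial total is $\kappa\mathcal H^0$. This gives \eqref{eq:Lyap}, and the other two estimates follow from Lemma \ref{lem:avail}.
\end{proof}

As the initial perturbation tends to zero in the maximum norm, $\mathcal H^0\to0$ uniformly in the mesh. Hence \eqref{eq:L1} gives Lyapunov stability uniformly in the mesh. If $(1+\kappa)\mathcal H^0<r\,c(r)\min w_i$, then \eqref{eq:coer1} even gives $|\V_i^n-\V_i^e|<r$ for all $i$ and $n$. The speeds are then bounded, and a fixed time step can be used forever.

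\begin{remark}
The hypothesis on the stratification cannot be dropped, because of the classical convective instability. Let $\Omega$ be a torus with $d\ge2$, and let the equilibrium be smooth, with $\theta^e=\Theta(\phi)$. Suppose that $\Theta'(\phi)<0$ and $\nabla\phi\ne{\bf 0}$ on some ball. The linearized equation for the displacement is $\vv_{tt}=-\mathcal A\vv$, where $\mathcal A$ is self-adjoint in $L^2(\rho^e{\rm d}\xx)$ with quadratic form
\[
\int_\Omega\Big(\Phi''(z^e)\big(\nabla\cdot(z^e\vv)\big)^2+\rho^e\frac{\Theta'}\Theta(\vv\cdot\nabla\phi)^2\Big){\rm d}\xx .
\]
The form is negative for suitable smooth $\vv$ supported in the ball with $\nabla\cdot(z^e\vv)=0$, so there are exponentially growing solutions. Small smooth solutions of \eqref{eq:euler} follow the linearized ones on bounded time intervals. Therefore no scheme that converges to smooth solutions can satisfy \eqref{eq:L2} for this equilibrium.
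\end{remark}

\subsection{Error estimate}

It remains to show that the limiter does not destroy the accuracy. We make the following assumptions.
\begin{enumerate}[label=(A\arabic*),leftmargin=*]
\item Each cell, with its nodes and rules, is the image of one of finitely many reference cells under a map $\hat\xx\mapsto\xx_K+hJ_K\hat\xx$, where $\xx_K\in K$ and the matrices $J_K$, $J_K^{-1}$ are bounded. Also $|\cc_{ij}|\le Ch^{d-1}$.
\item The functions $\phi$, $\V^e$ and $g\in\mathscr G$ are smooth.
\item $\V$ is a smooth solution on $\overline\Omega\times[0,T_f]$ that satisfies the boundary conditions. Its states lie in a compact set $\mathcal K\subset\{\U\in G:\theta>\theta_0\}$, and $\|\V-\V^e\|_{C^{k+\nu+2}}\le a$, where $0<a\le a_0$.
\end{enumerate}
Constants depend on $\V$ only through $\mathcal K$, $a_0$ and $T_f$. They do not depend on $a$, $h$, $\Delta t$ or $\epsilon_g$. Let $\|\cdot\|$ be the $L^2$ norm and ${\bf P}_h$ the $L^2$ projection onto piecewise polynomials of degree $k$. Put
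\[
\V_I=\V^e+{\bf P}_h(\V-\V^e),\qquad
a_g=\begin{cases}a&\text{if $\V^e$ is strictly stable and $g=g^e$,}\\1&\text{otherwise.}\end{cases}
\]

\begin{theorem}\label{thm:conv}
Assume {\rm(A1)--(A3)}. Let $k\ge1+d/2$, $\nu\equiv3\pmod4$ and $\V^0=\V_I(0)$. There are positive constants $h_0,\lambda_0,C_0,C$ such that, if
\[
h\le h_0,\qquad\Delta t\le\lambda_0h,\qquad\epsilon_g\ge C_0a_g^2h^{1/2}\quad(g\in\mathscr G),
\]
then up to time $T_f$ condition \eqref{eq:CFL} holds and all limiter coefficients equal $1$. Moreover, $\V^n-\V^e$ is a piecewise polynomial, and
\begin{equation}\label{eq:err}
\|\V^n-\V(t^n)\|\le Ca\,(h^{k+1/2}+\Delta t^\nu),\qquad t^n=n\Delta t\le T_f .
\end{equation}
\end{theorem}

\begin{remark}
Theorems \ref{thm:stab} and \ref{thm:conv} apply to the same scheme. Let $\V^e$ be strictly stable and $\|\V(0)-\V^e\|\ge ca$. For small $h$, \eqref{eq:coer2} gives $\mathcal H^0\ge c'a^2$. The choice $\kappa=h^{1/3}$ then meets the condition on $\epsilon_{g^e}$ for all small $h$, uniformly as $a\to0$.

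If $\V^e$ is only stable, $g^e$ may have corners. Replace it in $\mathscr G$ by a mollification $g$ with $|g-g^e|\le\beta$. Since the total mass $\mathcal M$ is conserved, the proof of \eqref{eq:Lyap} gives $\mathcal H^n\le\mathcal H^0+\epsilon_g|\Omega|+2\beta\mathcal M$. For fixed initial data other than $\V^e$, fixed $\kappa>0$ and small $\beta$, both \eqref{eq:Lyap} and \eqref{eq:err} therefore hold on fine meshes with $\epsilon_g=h^{1/3}$.
\end{remark}

The proof requires two estimates for the DG operator. For piecewise polynomials $\vv$, the norm $\|\vv\|$ is equivalent to $(\sum_{K,i}w_i|\vv_i|^2)^{1/2}$, and the usual inverse inequalities hold. Put $|\vv|_\partial^2=\sum_{K,i}b_i|\vv_i^+-\vv_i|^2$.

Let $H(\xx,t)$ be the Hessian of $-\rho\ln\theta$, and $A_\nn(\xx,t)$ the Jacobian of $\ff\cdot\nn$, both taken with respect to $\V$ at the exact solution. The matrix $H$ is positive definite and $HA_\nn$ is symmetric \cite{Har}. On a wall $M\V=\V$, and reflection symmetry gives $MH=HM$ and $A_\nn M=-MA_\nn$. Define
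\[
(\vv,{\bf w})_t=\int_\Omega\vv^\top H{\bf w}\,{\rm d}\xx,\qquad\|\vv\|_t^2=(\vv,\vv)_t,\qquad H_K=H(\xx_K,t).
\]

\begin{lemma}\label{lem:DG}
Fix speeds $c\le\alpha_i\le C$. Let $\rr(t)=\LL(\V_I)-\partial_t\V_I$ and $\mathcal L=\LL'(\V(t))$. For $0\le l<\nu$ and piecewise polynomials $\vv$,
\begin{gather}
\|\partial_t^l\rr\|_\infty\le Cah^k,\qquad|(\partial_t^l\rr,\vv)_t|\le Cah^{k+1/2}(\|\vv\|+|\vv|_\partial),\label{eq:cons}\\
(\mathcal L\vv,\vv)_t\le C\|\vv\|^2-c|\vv|_\partial^2 .\label{eq:diss}
\end{gather}
\end{lemma}

\begin{proof}
We prove \eqref{eq:cons} for $l=0$. All the expansions can be differentiated $l$ times in $t$ with the same bounds.

For the exact solution, $\hat\ff_i(\V)=\ff(\V_i)\cdot\nn_i$. Replace $\ff(\V)-\ff(\V^e)$ and ${\bf s}(\V)-{\bf s}(\V^e)$ in \eqref{eq:DG} by their spatial Taylor polynomials of degrees $k+1$ and $k$. The quadratures are then exact, and integration by parts gives
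\begin{equation}\label{eq:quad}
\Big|\int_K(\LL(\V)-\partial_t\V_I)\cdot\vv\,{\rm d}\xx\Big|\le Cah^{k+1}|K|\,\|\vv\|_{L^\infty(K)}.
\end{equation}
Next, $\V_I-\V={\bm\chi}+O(ah^{k+2})$ on $K$, where ${\bm\chi}=O(ah^{k+1})$ is a polynomial of degree $k+1$ orthogonal to $\mathbb P^k$. Up to $O(ah^{k+2})$, the difference $\ff(\V_I)-\ff(\V)$ is a constant linear map applied to ${\bm\chi}$. Hence the volume terms of $\LL(\V_I)-\LL(\V)$ also obey the bound in \eqref{eq:quad}. The face terms involve ${\bf d}_i=\hat\ff_i(\V_I)-\hat\ff_i(\V)=O(ah^{k+1})$. This proves the first estimate in \eqref{eq:cons}.

The vector ${\bf d}_i$ changes sign across an interior face, and $M{\bf d}_i=-{\bf d}_i$ on a wall. Since $\sum_{K,i}b_i\le C/h$,
\[
\Big|\sum_{K,i}b_i{\bf d}_i\cdot\vv_i\Big|=\frac12\Big|\sum_{K,i}b_i{\bf d}_i\cdot(\vv_i-\vv_i^+)\Big|\le Cah^{k+1/2}|\vv|_\partial .
\]
This proves the second estimate for the unweighted inner product. Apply it to the piecewise polynomial $H_K\vv$, which satisfies $|H_K\vv|_\partial\le C(|\vv|_\partial+\|\vv\|)$. Replacing $H_K$ by $H$ costs $Ch\|\rr\|\|\vv\|$, and \eqref{eq:cons} follows.

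For \eqref{eq:diss}, note that $\|\mathcal L\|\le C/h$. By the inverse inequalities, changing $H$ or the flux Jacobians by $O(h)$ changes $(\mathcal L\vv,\vv)_t$ by $O(\|\vv\|^2)$. We may thus test the linearization of \eqref{eq:DG} with $H_K\vv$ and freeze the Jacobians in its volume term. That term becomes the integral of a divergence, and both quadratures are exact for it. The source contributes $O(\|\vv\|^2)$. We obtain
\[
(\mathcal L\vv,\vv)_t=\frac12\sum_{K,i}b_i\Big(-\vv_i^\top HA_{\nn_i}\vv_i^++\alpha_i\vv_i^\top H(\vv_i^+-\vv_i)\Big)+O(\|\vv\|^2),
\]
with the matrices evaluated at $\xx_i$. The first terms cancel across interior faces. They vanish on walls, where $HA_\nn M$ is skew-symmetric. The second terms add up to
\[
-\frac14\sum_{K,i}b_i\alpha_i(\vv_i^+-\vv_i)^\top H(\vv_i^+-\vv_i)\le-c|\vv|_\partial^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
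Let $\bxi^j=\V^j-\V_I(t^j)$. Assume by induction that all limiter coefficients were $1$ before time $t^n$, and that
\begin{equation}\label{eq:ind}
\|\bxi^j\|_\infty\le h,\qquad|R_{K,g}^j-\epsilon_g|\le\epsilon_g/2\qquad(j\le n).
\end{equation}
Then $\bxi^n$ is a piecewise polynomial, and ${\bf P}_w$ acts as the identity in \eqref{eq:VH}. All speeds are bounded above and below, so \eqref{eq:CFL} holds if $\lambda_0$ is small.

\emph{Step 1: the error equation.} The function $\Y(\tau)=\V_I(t^n+\tau)$ satisfies $\Y'=\LL(\Y)-\rr(t^n+\tau)$. Write $\X_l=\Delta t^l\X^{(l)}(0)/l!$, define $\Y_l$ and $\rr_l$ in the same way, and put $\bxi_l=\X_l-\Y_l$. We have $\X_1=\Delta t\,\LL(\X_0)$. For $l\ge1$, the chain rule expresses $(l+1)\X_{l+1}/\Delta t$ as $\LL'(\X_0)\X_l$ plus a fixed linear combination of terms
\[
\LL^{(j)}(\X_0)[\X_{l_1},\dots,\X_{l_j}],\qquad j\ge2,\quad1\le l_1,\dots,l_j<l .
\]
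The same formulas hold for $\Y$, with the additional term $-\rr_l$.

The operator $\LL$ couples only neighboring cells, and its derivatives are $O(h^{-1})$ near the exact solution. Also $\X_0,\Y_0=\V(t^n)+O(h)$, and $\|\Y_l\|_\infty\le Cah$ for $l\ge1$. Let $\mathcal L=\LL'(\V(t^n))$. As long as $\|\bxi_j\|_\infty\le Ch$ for $j\le l$, subtraction therefore gives
\begin{equation}\label{eq:rec}
(l+1)\bxi_{l+1}=\Delta t\Big(\mathcal L\bxi_l+\rr_l+O\Big(\sum_{j\le l}\|\bxi_j\|\Big)\Big),
\end{equation}
both in the $L^2$ norm and in the maximum norm. By \eqref{eq:cons} and induction on $l$, this holds for all $l<\nu$, and in both norms
\begin{equation}\label{eq:xil}
\|\bxi_l\|\le C(\|\bxi^n\|+ah^{k+1}),\qquad l\le\nu .
\end{equation}

\emph{Step 2: the energy estimate.} We use the inner product $(\cdot,\cdot)_{t^n}$. By \eqref{eq:diss}, for a large constant $C_1$ the operator $Z=\Delta t(\mathcal L-C_1)$ satisfies
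\[
|\vv|_Z^2:=-2(Z\vv,\vv)_{t^n}\ge c\Delta t(\|\vv\|^2+|\vv|_\partial^2),\qquad\|Z\|\le C\lambda_0 .
\]
Let $T_\nu(Z)=\sum_{l\le\nu}Z^l/l!$. Solving \eqref{eq:rec}, and using \eqref{eq:xil} and Taylor's formula for $\Y$, we obtain
\[
\V^H-\V_I(t^{n+1})={\bf y}+\Delta t\,O(\|\bxi^n\|+ah^{k+1}+a\Delta t^\nu),\qquad
{\bf y}=T_\nu(Z)\bxi^n+\Delta t\sum_{j<\nu}Z^j\tilde\rr_j .
\]
Here each $\tilde\rr_j$ is a fixed linear combination of the $\rr_l$. By \eqref{eq:cons}, for every $\vv$,
\[
({\bf y},\vv)_{t^n}\le\|\bxi^n\|_{t^n}\|T_\nu(Z^*)\vv\|_{t^n}+Cah^{k+1/2}\Delta t^{1/2}\sum_{j<\nu}|(Z^*)^j\vv|_Z .
\]
For small $\lambda_0$, Lemma \ref{lem:taylor} applies to $Z^*$, which defines the same seminorm as $Z$. With the Cauchy--Schwarz inequality it gives $\|{\bf y}\|_{t^n}^2\le\|\bxi^n\|_{t^n}^2+C\Delta t\,a^2h^{2k+1}$. Since $H$ is Lipschitz in time,
\[
\|\V^H-\V_I(t^{n+1})\|_{t^{n+1}}^2\le(1+C\Delta t)\|\bxi^n\|_{t^n}^2+C\Delta t\,a^2(h^{2k+1}+\Delta t^{2\nu}).
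\]
The same inequality holds for the earlier steps, and $\bxi^0={\bf 0}$. By Gronwall's lemma, $\bxi^0,\dots,\bxi^n$ and $\V^H-\V_I(t^{n+1})$ are bounded in $L^2$ by $Ca(h^{k+1/2}+\Delta t^\nu)$, with $C$ independent of $n$. Since $\min\{k+\frac12,\nu\}-\frac d2\ge\frac32$, the inverse inequality yields
\begin{equation}\label{eq:inf}
\max_{j\le n}\|\V^j-\V(t^j)\|_\infty+\|\V^H-\V(t^{n+1})\|_\infty\le Cah^{3/2}.
\end{equation}

\emph{Step 3: the candidate belongs to $\mathcal C_K$.} In the case $a_g=a$, both $\eta_g$ and $\qq_g$ vanish to second order at $\V^e$, by \eqref{eq:eta} and \eqref{eq:coer2}. In both cases, therefore, their gradients are $O(a_g)$ between the states compared in \eqref{eq:inf}, and the functions $\eta_g(\V(\xx,t))$ and $\qq_g(\V(\xx,t))$ have $C^2$ norms $O(a_g^2)$.

By \eqref{eq:ind}, the cap in (c) has not been reached. Hence
\[
B_{K,g}-\avg{\eta_g(\V^H)}-\epsilon_g=\avg{\eta_g(\V^0)}-\avg{\eta_g(\V^H)}-\sum_{j=0}^n\frac{\Delta t}{|K|}\sum_ib_i\hat q_{g,i}(\V^j).
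\]
By \eqref{eq:inf}, replacing the numerical values by the exact ones changes the right side by $O(a_g^2h^{1/2})$. For the exact solution,
\[
\frac1{|K|}\sum_ib_i\hat q_{g,i}(\V(t^j))=(\nabla\cdot\qq_g)(\xx_K,t^j)+O(a_g^2h)=-\partial_t\eta_g(\xx_K,t^j)+O(a_g^2h),
\]
and $\avg{\eta_g}=\eta_g(\xx_K,\cdot)+O(a_g^2h)$. The sum over $j$ is thus a Riemann sum that cancels the first two terms up to $O(a_g^2h)$. If $C_0$ is large, we conclude that
\begin{equation}\label{eq:res}
|B_{K,g}-\avg{\eta_g(\V^H)}-\epsilon_g|\le Ca_g^2h^{1/2}\le\epsilon_g/2 .
\end{equation}
For small $h$, every nodal function within $O(h)$ of $\V(t^n)$ satisfies the pointwise constraints in the definition of $\mathcal C_K$. Thus $\V^H\in\mathcal C_K$.

\emph{Step 4: the fluxes are not limited.} By \eqref{eq:xil} and \eqref{eq:inf}, $\|\X_l\|_\infty\le Cah$ for $l\ge1$, and so ${\bf D}_{K,\EE}=O(ah)$. The last assertion of Lemma \ref{lem:hllc} gives $\W=\V^n+O(h)$. Hence $\W+N_K{\bf D}_{K,\EE}$ satisfies the pointwise constraints.

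In the case $a_g=a$, the right side of \eqref{eq:entW} is $O(a^2)$, so $\W-\V^e=O(a)$ by \eqref{eq:coer2}. In both cases the gradient of $\eta_g$ is therefore $O(a_g)$ between $\W$ and $\W+N_K{\bf D}_{K,\EE}$. By \eqref{eq:entW} and \eqref{eq:ind},
\[
\avg{\eta_g(\W+N_K{\bf D}_{K,\EE})}\le B_{K,g}-R_{K,g}^n+Ca_g^2h\le B_{K,g}.
\]
It follows that $\ell_\EE=1$ on all faces, so $\widetilde\V=\V^H$ and $\ell_K=1$. For small $h_0$, Step 2 and \eqref{eq:res} give \eqref{eq:ind} at level $n+1$. This closes the induction. Estimate \eqref{eq:err} follows from Step 2 and $\|\V_I-\V\|\le Cah^{k+1}$.
\end{proof}

\section{Conclusion}\label{sec:concl}

Positivity and well-balancedness can be combined with total energy conservation and fully discrete entropy inequalities in explicit DG schemes of any degree, under a CFL condition that does not involve gravity. For every equilibrium that satisfies Schwarzschild's criterion, this makes the preserved state a stable fixed point, uniformly in the mesh.

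The results have several limits. They concern the ideal gas and a known hydrostatic equilibrium. The error estimate requires $k\ge1+d/2$, a positive reserve and a sufficiently small CFL number; we do not prove high-order accuracy when $\epsilon_g=0$. For large data the bound \eqref{eq:Lyap} holds at every step, but we do not prove a lower bound on the time steps allowed by \eqref{eq:CFL}. The paper is theoretical and reports no numerical tests.

\appendix

\section{Dissipation of the Taylor method}\label{app}

The strong stability of $T_\nu(Z)=\sum_{l\le\nu}Z^l/l!$ for $\nu\equiv3\pmod4$ is known \cite{SS,XZSW}. We include a proof of the quantitative form used above.

\begin{lemma}\label{lem:taylor}
Let $Z$ be an operator on a Euclidean space with $|v|_Z^2:=-2(Zv,v)\ge0$ for all $v$, and let $\nu\equiv3\pmod4$. There are $\lambda_\nu,c_\nu>0$, depending only on $\nu$, such that $\|Z\|\le\lambda_\nu$ implies
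\[
\|T_\nu(Z)v\|^2+c_\nu\sum_{j<\nu}|Z^jv|_Z^2\le\|v\|^2 .
\]
\end{lemma}

\begin{proof}
Write $\nu+1=2m$ with $m$ even, and let $\lambda=\|Z\|\le1$. Put
\[
w=e^Zv,\qquad N^2=\|Z^mw\|^2+\sum_{j<m}|Z^jw|_Z^2 .
\]
For $j\ge m$ we have $|Z^jw|_Z\le\sqrt{2\lambda}\,N$. Expanding $v=e^{-Z}w$ thus gives $|Z^jv|_Z\le CN$ for all $j$. Since the Gram matrix of $1,s,\dots,s^{m-1}$ on $[0,1]$ is positive definite,
\begin{equation}\label{eq:exp}
\|v\|^2-\|w\|^2=\int_0^1|e^{-sZ}w|_Z^2\,{\rm d}s\ge c\sum_{j<m}|Z^jw|_Z^2-C\lambda N^2 .
\end{equation}
Next, $T_\nu(x)e^{-x}=1-x^{2m}/(2m)!+x^{2m+1}\psi(x)$ with $\psi$ entire. Therefore
\[
T_\nu(Z)v=w+Z^mw',\qquad w'=-\frac{Z^mw}{(2m)!}+O(\lambda N).
\]
The bilinear form of $|\cdot|_Z^2$ is $[x,y]=-(Zx,y)-(x,Zy)$. Using this identity $m$ times, and recalling that $m$ is even, we obtain
\[
(w,Z^mw')=(Z^mw,w')-\sum_{j<m}(-1)^j[Z^jw,Z^{m-1-j}w']\le-\frac{\|Z^mw\|^2}{(2m)!}+C\sqrt\lambda\,N^2 .
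\]
Also $\|Z^mw'\|^2\le C\lambda N^2$. Together with \eqref{eq:exp}, these bounds give
\[
\|T_\nu(Z)v\|^2\le\|v\|^2-(c-C\sqrt\lambda)N^2,
\]
which proves the lemma for small $\lambda$.
\end{proof}

\end{document}
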